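\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle_{p,\lambda}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Functional Central Limit Theorems for Random Normal Matrices\\ at a Rectifiable Hard Wall}
\author{Claude}
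\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar determinantal Coulomb gas confined by a hard wall made of finitely many rectifiable Jordan curves. We prove a functional central limit theorem for linear statistics that depend on the position of a particle and, in an arbitrary bounded measurable way, on its distance to the wall at the scale $1/n$. Near the wall the potential has to be $C^1$ if the curves are chord-arc, and $C^{1,\mathrm{Dini}}$ in general; Lipschitz continuity is not enough. We assume no symmetry, analyticity or subharmonicity, and nothing about the droplet. The limit is a white noise along the wall, built from exponential laws whose rates fill an explicit interval. We also obtain hard-edge universality of the correlation kernel, the leading order of exponential moments, and a limit theorem for first hitting times. The proof combines a $\bar\partial$-estimate with a count of the particles near the wall.
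\end{abstract}

\section{Introduction}

When a planar Coulomb gas of $n$ particles is pressed against a hard wall, its equilibrium measure acquires a component on the wall. A positive fraction of the particles then lies within a distance $O(1/n)$ of the wall. Statistics that resolve this layer have variance of order $n$. This is much larger than the bounded variance of smooth statistics, see Y.~Ameur, H.~Hedenmalm, and N.~Makarov~\cite{AHM}, and than the variance of order $\sqrt n$ of counting statistics in the bulk, see J.~Marzo, L.~Molag, and J.~Ortega-Cerd\`a~\cite{MMO}.

The fluctuations in this layer have been studied under rotational symmetry. For the Mittag-Leffler ensemble, Y.~Ameur, C.~Charlier, J.~Cronvall, and J.~Lenells~\cite{ACCL1,ACCL2} expanded the moment generating function of disk counts and deduced finite-dimensional central limit theorems. K.~Noda~\cite{Noda} recently obtained such expansions for smooth radial subharmonic potentials. Our starting point is the work of S.~Berezin~\cite{B}, who proved a functional central limit theorem for bounded measurable radial statistics of the Mittag-Leffler ensemble confined to a disk, and explained the limit by a mixture of exponential laws. These results rest on the product structure of radial ensembles: the moduli of the particles can be treated as independent variables, see E.~Kostlan~\cite{K} and J.~Ben Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag~\cite{HKPV}.

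More is known about the correlation kernel near a single point of the wall. For radial models we refer to K.~\.Zyczkowski and H.-J.~Sommers~\cite{ZS}, S.-M.~Seo~\cite{Seo}, and Y.~Ameur, C.~Charlier, and J.~Cronvall~\cite{ACC}. For weights independent of $n$ and smooth boundaries, see D.~Lubinsky~\cite{L2}, V.~Totik~\cite{T}, and L.~A.~H\"ubner~\cite{Hu}. The closest result for varying weights without symmetry is due to J.~Cronvall and A.~Wennman~\cite{CW}. They proved universality of the kernel when the potential is real-analytic and strictly subharmonic, and the wall is a real-analytic Jordan curve in the interior of the droplet.

We prove the functional central limit theorem of~\cite{B} for general potentials, general walls, and non-radial statistics (Theorem~\ref{thm:main}). The wall may have corners, cusps and several components. It may cross the boundary of the unconstrained droplet or lie outside it. The smoothness required of the potential is nearly optimal (Proposition~\ref{prop:sharp}). If the test function has a limit at infinity, the theorem holds over the whole range of distances, including macroscopic ones. Along the way we extend the hard-edge theorem of~\cite{CW} to rectifiable walls and $C^1$ potentials (Theorem~\ref{thm:kernel}). In this generality the limiting kernels form a two-parameter family, which contains the kernel of~\cite{CW}.

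The main difficulty is the lack of sharp upper bounds for polynomials near a rough wall. We avoid them. H\"ormander's estimate gives a sharp \emph{lower} bound for the kernel at almost every point of the wall. This bound accounts for all the equilibrium mass on the wall, so no room is left for an excess. Combining a one-sided bound for a Bergman kernel with its total mass is an idea that we take from R.~Berman~\cite{Berman}, who works in the bulk and starts from an upper bound. The passage from the diagonal of the kernel to the full kernel is in the spirit of D.~Lubinsky~\cite{L1}. The description of the limit by a space of band-limited entire functions follows~\cite{CW}.

Our method gives no rates, so the statistics are centered at their exact means, as in the main theorem of~\cite{B}. Moreover, if the wall is merely rectifiable and at the same time the potential is merely $C^1$, we obtain the central limit theorem only for test functions that vanish at small depth (Remark~\ref{rem:noR}).

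\section{Preliminaries}

Let $\Sigma\subset\C$ be a closed set, possibly unbounded or disconnected, that is the closure of its interior. We assume that its boundary $\Gamma$, the \emph{wall}, is a finite non-empty union of disjoint rectifiable Jordan curves. We write $dA$ for area, $dp$ for arclength on $\Gamma$, and $|E|$ for the length of $E\subset\Gamma$.

Let $Q\colon\C\to\mathbb R$ be continuous, and of class $C^1$ in a neighborhood of $\Gamma$. Let
\[
 h(z)=\prod_{i=1}^m|z-b_i|^{2\alpha_i},\qquad b_i\notin\Gamma,\quad \alpha_i>-1,\quad m\ge0 .
\]
If $\Sigma$ is unbounded, we require that $Q(z)-2\log|z|\to+\infty$ and that $he^{-Q}$ be integrable over $\Sigma$. These are our standing assumptions. The particles $z_1,\dots,z_n\in\Sigma$ have the joint law
\begin{equation}\label{eq:law}
 \frac1{Z_n}\prod_{j<l}|z_j-z_l|^2\prod_{j=1}^n h(z_j)e^{-nQ(z_j)}\,dA(z_j).
\end{equation}
For the central limit theorem we use one more condition.
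\begin{itemize}
\item[(R)] Either the curves forming $\Gamma$ are chord-arc (for example, Lipschitz), or $\nabla Q$ is Dini continuous (for example, H\"older) near $\Gamma$.
\end{itemize}

Let $\cH_n\subset L^2(\C)$ be the space of functions $q\,(he^{-nQ})^{1/2}\one_\Sigma$, where $q$ is a polynomial of degree less than $n$. The process~\eqref{eq:law} is determinantal, and its kernel $K_n$ is that of the orthogonal projection $P_n$ onto $\cH_n$. Its normalized intensity is the probability measure $\rho_n=n^{-1}K_n(z,z)\,dA$.

Put $U^\mu(z)=-\int\log|z-w|\,d\mu(w)$. The \emph{equilibrium measure} $\sigma$ is the unique minimizer of $I(\mu)=\int (U^\mu+Q)\,d\mu$ among probability measures on $\Sigma$. It has compact support. For a suitable constant, $V=\mathrm{const}-2U^\sigma$ satisfies $V\le Q$ quasi-everywhere on $\Sigma$ and $V\ge Q$ on $\supp\sigma$, see~\cite[Theorem~I.1.3]{ST}. The interior of $\Sigma$ is non-thin at every point of $\Gamma$, by~\cite[Theorem~3.8.3]{R}. Therefore
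\begin{equation}\label{eq:frost}
 V\le Q\ \text{ on }\Sigma,\qquad V=Q\ \text{ on }\supp\sigma,
\end{equation}
and $V$ is continuous by the continuity principle for potentials.

Let $a(p)$ be the density of the absolutely continuous part of $\sigma|_\Gamma$. We call $p\in\Gamma$ \emph{regular} if the following three conditions hold.
\begin{itemize}
\item[(P1)] The arclength parametrization of $\Gamma$ is differentiable at $p$, with unit speed. We denote by $\nu=\nu(p)\in\C$ the unit normal pointing into $\Sigma$.
\item[(P2)] As $r\to0$, the image of $\sigma/r$ under $w\mapsto(w-p)/(r\nu)$ converges vaguely to $a(p)$ times the length measure on $i\mathbb R$.
\item[(P3)] The limit $C(p)=\lim_{r\to0}\int_{|w-p|>r}(p-w)^{-1}d\sigma(w)$ exists.
\end{itemize}
Almost every $p\in\Gamma$ is regular. For (P1) and (P2) this is the differentiation theory of measures. For (P3) it is a theorem of P.~Mattila and M.~Melnikov~\cite{MM}: the principal value of the Cauchy integral of any finite measure exists almost everywhere on any rectifiable curve. At a regular point we set
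\begin{equation}\label{eq:lambda}
 \lambda_\pm(p)=\partial_\nu Q(p)-2\re\big(\nu C(p)\big)\pm2\pi a(p).
\end{equation}
By Lemma~\ref{lem:blow} below, $\lambda_-\ge0$ whenever $a>0$, and then $\lambda_-$ and $\lambda_+$ are the normal slopes of $Q-V$ on the allowed and on the forbidden side of the wall. Define a measure on $\Gamma\times(0,\infty)$, with first marginal $a\,dp$, by
\[
 \mm(dp,d\lambda)=\frac1{4\pi}\one[\lambda_-(p)<\lambda<\lambda_+(p)]\,dp\,d\lambda .
\]
For bounded Borel functions $F,F'$ on $\Sigma\times[0,\infty)$, put $\av F=\int_0^\infty F(p,x)\lambda e^{-\lambda x}dx$ and
\[
 \mathcal M(F)=\int\av F\,d\mm,\qquad
 \mathcal C(F,F')=\int\big(\av{FF'}-\av F\av{F'}\big)\,d\mm .
\]

Let $d(z)=\dist(z,\Gamma)$. The \emph{depth} of a particle at $z$ is $x=n\delta(z)$, where $\delta=\psi\circ d$. Here $\psi$ is continuous and strictly increasing on $[0,\sup_\Sigma d)$, is $C^1$ near zero, and satisfies $\psi(0)=0$, $\psi'(0)=1$. The basic choice is $\delta=d$. We identify $F(z,x)$ with the function $F(z,n\delta(z))$ on $\Sigma$, and write
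\[
 \rho_n(F)=\int F(z,n\delta(z))\,d\rho_n(z),\qquad
 X_n(F)=\frac1{\sqrt n}\sum_{j=1}^n\big(F(z_j,n\delta(z_j))-\rho_n(F)\big).
\]
To locate particles along the wall, fix a Borel function $u\colon\Sigma\to[0,1]$ that is continuous at $\sigma$-almost every point and whose level sets are null for $\sigma$ and for area. A rescaled coordinate in a generic direction will do. Our main object is the process
\begin{equation}\label{eq:S}
 S_n(s,t)=\frac1n\sum_{j=1}^n\phi_{s,t}(z_j,n\delta(z_j)),\qquad
 \phi_{s,t}(z,x)=\phi(z,x)\one[u(z)\le s,\ x\le t].
\end{equation}
Convergence in distribution of processes is understood in the space $\ell^\infty$ of bounded functions with the uniform norm, as in~\cite{VW}.

Section~\ref{sec:fclt} contains the limit theorem for $S_n$. Its proof passes through the equilibrium measure (Section~\ref{sec:eq}), the kernel (Section~\ref{sec:kernel}), and tightness and finite-dimensional convergence (Section~\ref{sec:fidi}), and is completed in Section~\ref{sec:proof}. Section~\ref{sec:hit} treats hitting times.

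\section{Functional central limit theorem for linear statistics}\label{sec:fclt}

\begin{theorem}[Functional CLT at a general hard wall]\label{thm:main}
Assume \textup{(R)}. Let $\phi$ be a bounded Borel function on $\Sigma\times[0,\infty)$ that is continuous in its first variable. There is a continuous centered Gaussian process $G$ with covariance
\[
 \E\, G(s,t)G(s',t')=\mathcal C(\phi_{s,t},\phi_{s',t'})
\]
for which the following hold.
\begin{itemize}
\item[\textup{(i)}] For every $T<\infty$,
\begin{equation}\label{eq:fclt}
 \sqrt n\,(S_n-\E S_n)\xrightarrow{\ d\ }G
\end{equation}
in $\ell^\infty([0,1]\times[0,T])$, and $\E S_n(s,t)\to\mathcal M(\phi_{s,t})$ uniformly on $[0,1]\times[0,T]$.
\item[\textup{(ii)}] Suppose that $Q$ is differentiable in the interior of $\Sigma$ outside a countable set, and that $\phi(z,x)$ converges as $x\to\infty$, uniformly in $z$. Then~\eqref{eq:fclt} holds in $\ell^\infty([0,1]\times[0,\infty])$, and $G$ is continuous on this compact set.
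\item[\textup{(iii)}] For $s\in[0,1]$ and $t<\infty$,
\[
 \frac1n\log\E\, e^{nS_n(s,t)}\longrightarrow\int\log\av{e^{\phi_{s,t}}}\,d\mm .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The process $G$ has independent increments in $s$. All three limits are those of a system of independent exponential depths whose locations and rates $(p,\lambda)$ are distributed according to $n\mm$. Thus the picture found in~\cite{B} survives without symmetry, although the depths are no longer independent.
\end{remark}

\begin{remark}
Take $Q=|z|^{2b}$, $h=|z|^{2\alpha}$, $\Sigma=\{|z|\le\rho\}$ with $\varkappa=1-b\rho^{2b}>0$, and $\delta=\rho\log(\rho/|z|)$. Then $\lambda_-=0$ and $\lambda_+=2\varkappa/\rho$. For $s=1$ and $\phi$ independent of $z$, part~(i) is the main theorem of~\cite{B}, written there in the variable $\lambda_+x$. Part~(ii) is new even in this case. The escape of particles to infinite depth, noted in~\cite{B}, prevents uniform convergence of the mean on $[0,\infty]$. It does not affect the fluctuations when $\phi$ has a limit at infinity.
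\end{remark}

\begin{remark}
If $Q=0$ and $\Sigma$ is the closure of any bounded rectifiable Jordan domain, then $\lambda_-=0$ and $\lambda_+/4\pi$ is the density of harmonic measure from infinity. The lower endpoint need not vanish: for $Q=|z|^2$ and $\Sigma=\{|z|\ge R\}$ with $R>1$, we have $\lambda_-=2R-2/R$ and $\lambda_+=2R$.
\end{remark}

The main input is the local limit of the kernel. For regular $p$, put $c=2\nu\,\partial Q(p)$, where $\partial=\partial/\partial z$, and
\[
 k_{n,p}(\zeta,\eta)=\frac1{n^2}K_n\Big(p+\frac{\nu\zeta}n,\,p+\frac{\nu\eta}n\Big)e^{-\frac i2\im(c(\zeta-\eta))}.
\]
On $\HH=\{\re\zeta>0\}$, define
\[
 k_p(\zeta,\eta)=\frac1{4\pi}\int_{\lambda_-(p)}^{\lambda_+(p)}\lambda e^{-\lambda(\zeta+\bar\eta)/2}\,d\lambda .
\]

\begin{theorem}[Hard-edge universality]\label{thm:kernel}
The following hold without assuming \textup{(R)}.
\begin{itemize}
\item[\textup{(i)}] For every compact $D\subset\HH$, the function $p\mapsto\sup_{D\times D}|k_{n,p}-k_p|$ tends to zero in measure on $\Gamma$.
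\item[\textup{(ii)}] Suppose that $h=1$, that $Q$ is locally Lipschitz, and that $\Gamma$, and $Q$ near $\Gamma$, are of class $C^{1,\alpha}$ for some $\alpha>0$. Then $k_{n,p}\to k_p$ locally uniformly on $\HH\times\HH$ at every regular point with $a(p)>0$.
\end{itemize}
\end{theorem}

In the setting of~\cite[Theorem~1]{CW}, every point of the wall is regular, $a>0$, and $\lambda_-=0$. So part~(ii) recovers the limit on $\HH$ found there.

Before the proofs, we show that $C^1$ cannot be replaced by Lipschitz in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:sharp}
There are a radial Lipschitz potential on the closed unit disk and a number $t>0$ such that $X_n(\one[x\le t])$ does not converge in distribution.
\end{proposition}

\begin{proof}
Take $h=1$, $\delta=\log(1/|z|)$, and $Q=g(\delta\wedge1)$, where $g(r)=r(2+\sin\log r)$. By~\cite{K,HKPV}, the depths are distributed as independent variables with densities proportional to $\exp(-2jx/n-ng((x/n)\wedge1))$, $j=1,\dots,n$. Let $n\to\infty$ so that $\log n\to\theta$ modulo $2\pi$, and put $g_\theta(x)=x(2+\sin(\log x-\theta))$. By dominated convergence and Lyapunov's theorem, $X_n(\one[x\le t])$ has a centered Gaussian limit with variance
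\[
 v_\theta(t)=\int_0^1\pi_y([0,t])\,\pi_y((t,\infty))\,dy,
\]
where the probability measure $\pi_y$ has density proportional to $e^{-2yx-g_\theta(x)}$. Since $2-\sqrt2\le g_\theta'\le2+\sqrt2$, we have $v_\theta(t)\asymp t^{-1}e^{-g_\theta(t)}$ as $t\to\infty$. For $t=e^{2\pi l}$ with $l$ a large integer, $g_\theta(t)=t(2-\sin\theta)$, so $v_{\pi/2}(t)\ne v_{-\pi/2}(t)$.
\end{proof}

\subsection{The equilibrium measure}\label{sec:eq}

The first lemma is the usual law of large numbers, see~\cite{J,HM}. We give the proof because our wall is rough.

\begin{lemma}\label{lem:lln}
The measures $\rho_n$ converge weakly to $\sigma$.
\end{lemma}

\begin{proof}
\textbf{a)} We claim that $I(\sigma)$ is the infimum of $I(\mu)$ over probability measures with bounded density and compact support in the interior of $\Sigma$. Let $B$ be an open disk containing $\supp\sigma$. Exhaust $B\cap\operatorname{int}\Sigma$ by increasing compact sets $\Sigma_j$, with equilibrium measures $\sigma_j$. Mollification does not increase logarithmic energy, so it suffices to prove that $\ell=\lim I(\sigma_j)\le I(\sigma)$.

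Let $\sigma_*$ be a weak limit point of $\sigma_j$; then $I(\sigma_*)\le\ell$. We have $2U^{\sigma_j}+Q\ge2I(\sigma_j)-\int Q\,d\sigma_j$ quasi-everywhere on $\Sigma_j$. Passing to the limit in $L^1_{\rm loc}$ gives $2U^{\sigma_*}+Q\ge2\ell-\int Q\,d\sigma_*$ almost everywhere on $B\cap\Sigma$. By superharmonicity and non-thinness this holds everywhere on $B\cap\Sigma$. Integrate against $\sigma$ and use the positivity of the energy of $\sigma-\sigma_*$. The result is $I(\sigma)+I(\sigma_*)\ge2\ell$, which proves the claim.

\textbf{b)} Put $\kappa(z,w)=-\log|z-w|+(Q(z)+Q(w))/2$. The density in~\eqref{eq:law} is
\[
 Z_n^{-1}\exp\Big(-\sum_{j\ne l}\kappa(z_j,z_l)\Big)\prod_j h(z_j)e^{-Q(z_j)}.
\]
Jensen's inequality and a) give $\log Z_n\ge-n^2I(\sigma)-o(n^2)$. The function $\kappa$ is lower semicontinuous and has compact sublevel sets. Hence, given a weak neighborhood of $\sigma$, there are $M,\epsilon>0$ such that $\iint(\kappa\wedge M)\,d\mu\,d\mu\ge I(\sigma)+\epsilon$ for all $\mu$ outside it. The empirical measure therefore lies outside this neighborhood with probability at most $e^{-\epsilon n^2+o(n^2)}$. Taking expectations proves the lemma.
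\end{proof}

The next lemma is the only reason for condition (R).

\begin{lemma}\label{lem:ac}
Under \textup{(R)}, the measure $\sigma|_\Gamma$ is absolutely continuous with respect to arclength.
\end{lemma}

\begin{proof}
Fix a component $\Gamma_0$ of $\Gamma$. For a continuous function $f$, let $Hf$ be the bounded continuous function that equals $f$ on $\Gamma_0$ and is harmonic off $\Gamma_0$. Put $W=HQ+2g_\infty$, where $g_\infty$ is the Green function of the exterior of $\Gamma_0$ with pole at infinity, extended by zero. The maximum principle and~\eqref{eq:frost} give
\begin{equation}\label{eq:VW}
 V\le W\ \text{ on }\C,\qquad V=W\ \text{ on }\Gamma_0\cap\supp\sigma .
\end{equation}

\textbf{a)} We show that $\Delta W=4\pi\mu$ for a finite signed measure $\mu$ on $\Gamma_0$ that is absolutely continuous. The harmonic measures $\omega_z$ of $\Gamma_0$, $z\notin\Gamma_0$, are absolutely continuous by the theorem of F.~and M.~Riesz. Since $\Delta g_\infty=2\pi\omega_\infty$, we need only consider $HQ$.

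Suppose first that $\nabla Q$ has a Dini modulus of continuity $\varpi$. After multiplying by a cutoff, we may assume this on all of $\C$. Let $Q_k$ be the convolution of $Q$ with a smooth radial mollifier at scale $2^{-k}$. Then
\[
 |\nabla^j(Q_{k+1}-Q_k)|\le C2^{(j-1)k}\varpi(2^{-k}),\qquad j=0,1,2.
\]
Multiply $Q_{k+1}-Q_k$ by a smooth cutoff at scale $2^{-k}$ that equals one on $\Gamma_0$ and is supported in its $2^{-k}$-neighborhood. This neighborhood has area $O(2^{-k})$. So the products $f_k$ satisfy $\|f_k\|_\infty+\|\Delta f_k\|_{L^1}\le C\varpi(2^{-k})$, which is summable, and $Q=Q_0+\sum f_k$ on $\Gamma_0$. For $f\in C_c^\infty(\C)$, Green's representation of $f-Hf$ gives $\Delta Hf=\int\omega_z\,\Delta f(z)\,dA(z)$. This measure is absolutely continuous and has total variation at most $\|\Delta f\|_{L^1}$. Summing over $k$ proves the assertion.

Now suppose that $\Gamma_0$ is chord-arc. Let $\Phi$ map the unit disk conformally onto one of the two sides of $\Gamma_0$ in the sphere. On the unit circle, $\Phi'\in L^q$ for some $q>1$, see~\cite[Chapter~7]{P}. Thus $Q\circ\Phi$ has a tangential derivative in $L^q$. By the theorem of M.~Riesz, the radial derivative of $(HQ)\circ\Phi$ has an $L^q$ boundary value $N$. Also $HQ\in W^{1,2}_{\rm loc}(\C)$ by the Dirichlet principle. Green's formula shows that $\Delta HQ$ is the sum, over the two sides, of the images of $-N\,d\theta$ under $\Phi$. These images are absolutely continuous.

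\textbf{b)} Let $\sigma^s$ be the singular part of $\sigma|_{\Gamma_0}$. For $\sigma^s$-almost every $z$ we have $|\mu|(B(z,r))=o(\sigma(B(z,r)))$ as $r\to0$. By Jensen's formula, the mean of $W-V$ over a small circle of radius $r$ around such a point is
\[
 2\int_0^r(\mu-\sigma)(B(z,y))\,\frac{dy}y<0.
\]
This contradicts~\eqref{eq:VW}. Hence $\sigma^s=0$.
\end{proof}

Fix a regular point $p$, and use the coordinate $z=p+\nu\zeta/n$. By (P1), the rescaled $\Sigma$ converges to the half-plane $\overline\HH$, the rescaled arclength converges to length on $i\mathbb R$, and $n\delta(z)\to\re\zeta$ locally uniformly on $\HH$. Put
\[
 q_n(\zeta)=n\big(Q(z)-Q(p)\big)-\re(c\zeta),\qquad v_n(\zeta)=n\big(V(z)-V(p)\big)-\re(c\zeta).
\]
Then $q_n\to0$ locally uniformly. If $a(p)>0$, then $p\in\supp\sigma$, and~\eqref{eq:frost} gives
\begin{equation}\label{eq:vq}
 v_n(\zeta)\le q_n(\zeta)\qquad\text{whenever }z\in\Sigma .
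\end{equation}

\begin{lemma}\label{lem:blow}
If $p$ is regular and $a(p)>0$, then $\lambda_-\ge0$. Moreover, $v_n\to v$ and $e^{-v_n}\to e^{-v}$ in $L^1_{\rm loc}(\C)$, where $v(\zeta)=\max(-\lambda_-\re\zeta,\,-\lambda_+\re\zeta)$.
\end{lemma}

\begin{proof}
Let $\sigma_n$ be the measure $n\sigma$ in the coordinate $\zeta$, and write $B_r=B(0,r)$. By (P2), $\sigma_n$ converges vaguely to $a$ times length on $i\mathbb R$, and $\sigma_n(B_r)\le Cr$ for all $r$ and $n$. We have
\begin{equation}\label{eq:vn}
 v_n(\zeta)=2\int\log|1-\zeta/\xi|\,d\sigma_n(\xi)-\re(c\zeta).
\end{equation}
The part of the integral over $|\xi|\le R$ converges in $L^1_{\rm loc}$ to $a\int_{-R}^R\log|1-\zeta/(iy)|\,dy$; the linear growth bound controls the singularity at $\xi=0$. This limit tends to $\pi a|\re\zeta|$ as $R\to\infty$. For $|\zeta|\le R/2$, the remaining part equals
\[
 \re\Big(\nu\zeta\int_{|w-p|>R/n}\frac{d\sigma(w)}{p-w}\Big)+O(|\zeta|^2/R).
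\]
By (P3), $v_n$ therefore converges in $L^1_{\rm loc}$ to $2\pi a|\re\zeta|+\re((2\nu C(p)-c)\zeta)$. By~\eqref{eq:vq}, this limit is non-positive on $\HH$. Hence $2\nu C(p)-c$ is real. Since $\re c=\partial_\nu Q(p)$, the limit is $v$, and $\lambda_-\ge0$.

Every point is the center of a disk $B$ with $m_n=\sigma_n(B)\le1/4$ for large $n$. On $B$, the function $v_n-2\int_B\log|\cdot-\xi|\,d\sigma_n(\xi)$ is harmonic and bounded in $L^1$, hence locally bounded, uniformly in $n$. If $m_n>0$, Jensen's inequality gives
\[
 \exp\Big(-4\int_B\log|\zeta-\xi|\,d\sigma_n(\xi)\Big)\le\frac1{m_n}\int_B|\zeta-\xi|^{-4m_n}\,d\sigma_n(\xi).
\]
So $e^{-v_n}$ is bounded in $L^2_{\rm loc}$, and the last assertion follows by uniform integrability.
\end{proof}

\subsection{Behavior of the kernel}\label{sec:kernel}

The function $k_{n,p}$ is the kernel of the orthogonal projection $P_{n,p}$ of $L^2(\C)$ onto the space
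\[
 \cH_{n,p}=\{q(\zeta)e^{-c\zeta/2}\gamma_n(\zeta):\deg q<n\},\qquad
 \gamma_n(\zeta)=e^{-q_n(\zeta)/2}\Big(\frac{h(z)}{h(p)}\Big)^{1/2}\one_\Sigma(z).
\]
On compact sets, $\gamma_n$ is bounded for large $n$. It tends to one locally uniformly on $\HH$, and it eventually vanishes on each compact subset of the open left half-plane.

For a function $g$ on $(\lambda_-,\lambda_+)$, put $\cL g(\zeta)=\int g(\lambda)e^{-\lambda\zeta/2}d\lambda$. By Plancherel's theorem, for bounded $F$,
\begin{equation}\label{eq:planch}
 \int_\HH F(p,\re\zeta)\,\cL g\,\overline{\cL g'}\,dA=4\pi\int\av F\,g(\lambda)\overline{g'(\lambda)}\,\frac{d\lambda}\lambda .
\end{equation}
Thus $\cH_p=\{\one_\HH\cL g: g\in L^2((\lambda_-,\lambda_+),d\lambda/\lambda)\}$ is a closed subspace of $L^2(\C)$. The projection $P_p$ onto it has the kernel $k_p$, extended by zero. If $a(p)=0$, then $\cH_p=\{0\}$ and $k_p=0$.

\subsubsection{Lower bound}

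\begin{proposition}\label{prop:lower}
Let $p$ be regular. Then $P_{n,p}f\to f$ in $L^2(\C)$ for every $f\in\cH_p$. Consequently, for every $\zeta\in\HH$,
\begin{equation}\label{eq:key}
 \|k_{n,p}(\cdot,\zeta)-k_p(\cdot,\zeta)\|_{L^2(\C)}^2=k_{n,p}(\zeta,\zeta)-k_p(\zeta,\zeta)+o(1).
\end{equation}
In particular, $\liminf k_{n,p}(\zeta,\zeta)\ge k_p(\zeta,\zeta)$.
\end{proposition}

\begin{proof}
We may assume $a(p)>0$. By density, it suffices to approximate $\one_\HH f$ by elements of $\cH_{n,p}$ when $f=\cL g$ and $g\in C_c^\infty(\lambda_-,\lambda_+)$. This $f$ is entire, and integration by parts gives
\begin{equation}\label{eq:decay}
 |f(\zeta)|^2e^{-v(\zeta)}\le C_j(1+|\zeta|)^{-j}\qquad\text{for every }j.
\end{equation}

\textbf{a)} We construct a subharmonic weight by removing a fixed amount of mass from $\sigma_n$. Put $\Pi_n(\zeta)=\prod_i(z-b_i)/(p-b_i)$ and $N=\sum_i(2+2\alpha_i)$. Then $\Pi_n\to1$ locally uniformly, and
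\[
 |\Pi_n\gamma_n|^2\le C(1+|\zeta|)^Ne^{-q_n}\one_\Sigma(z).
\]
Fix an integer $k\ge m+1$ with $2k\ge N+4$, and a radius $R_0\ge1$ with $2a(p)R_0>k$. For large $n$ there is a measure $\tau_n\le\sigma_n$ of mass $k$ carried by $B_{R_0}$. By~\eqref{eq:vn}, the function
\[
 \Phi_n(\zeta)=v_n(\zeta)-2\int\log|\zeta-\xi|\,d\tau_n(\xi)
\]
is subharmonic. It is bounded in $L^1_{\rm loc}$, and hence locally bounded above, uniformly in $n$. For $|\zeta|\ge2R_0$ we have $e^{-\Phi_n}\asymp|\zeta|^{2k}e^{-v_n}$, uniformly in $n$. Using~\eqref{eq:vq} for $|\zeta|\ge2R_0$ and the upper bound on $\Phi_n$ elsewhere, we obtain
\begin{equation}\label{eq:weights}
 |\Pi_n\gamma_n|^2\le Ce^{-\Phi_n}(1+|\zeta|^2)^{-2}\qquad\text{on }\C .
\end{equation}

\textbf{b)} Let $R>2R_0$. Let $\chi$ be a smooth cutoff with $\one_{B_R}\le\chi\le\one_{B_{2R}}$ and $|\bar\partial\chi|\le1$. H\"ormander's theorem~\cite[Theorem~4.4.2]{H}, which applies to any subharmonic weight, provides a solution of $\bar\partial r_n=f\bar\partial\chi$ with
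\[
 \int|r_n|^2e^{-\Phi_n}(1+|\zeta|^2)^{-2}dA\le\int|f\bar\partial\chi|^2e^{-\Phi_n}dA .
\]
By~\eqref{eq:weights}, Lemma~\ref{lem:blow}, and~\eqref{eq:decay},
\begin{equation}\label{eq:error}
 \limsup_{n\to\infty}\|r_n\Pi_n\gamma_n\|^2\le C\int_{R\le|\zeta|\le2R}|f|^2|\zeta|^{2k}e^{-v}dA\underset{R\to\infty}{\longrightarrow}0 .
\end{equation}
The function $q=(\chi f-r_n)e^{c\zeta/2}$ is entire. For fixed $n$ we have $v_n+\re(c\zeta)=2n\log|\zeta|+O(1)$ at infinity, so $|q|^2|\zeta|^{2k-2n-4}$ is integrable there. Hence $q$ is a polynomial of degree at most $n-k$. Since $\deg\Pi_n=m<k$, it follows that $(\chi f-r_n)\Pi_n\gamma_n\in\cH_{n,p}$. Finally, $\chi f\Pi_n\gamma_n\to\chi f\one_\HH$ in $L^2$. Letting $n\to\infty$ and then $R\to\infty$ in~\eqref{eq:error} proves the first assertion.

\textbf{c)} Apply it to $f=k_p(\cdot,\zeta)$. Near $\zeta$, the function $P_{n,p}f/\gamma_n$ is holomorphic, so convergence in $L^2$ implies convergence at the point $\zeta$. Thus
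\[
 \langle k_p(\cdot,\zeta),k_{n,p}(\cdot,\zeta)\rangle=P_{n,p}f(\zeta)\to k_p(\zeta,\zeta).
\]
Expanding the square gives~\eqref{eq:key}.
\end{proof}

\subsubsection{Counting the mass}

A rough wall has no tubular coordinates. Instead, we distribute each point $z\notin\Gamma$ uniformly over the nearby part of the wall. Fix $A\ge2$ and put, with $z=p+\nu(p)\zeta/n$,
\[
 w_n(p,\zeta)=\frac{\one[\,|z-p|<Ad(z)\,]}{n\,|\Gamma\cap B(z,Ad(z))|},\qquad
 w(\zeta)=\frac{\one[\,|\zeta|<A\re\zeta\,]}{2\sqrt{A^2-1}\,\re\zeta},
\]
with the value zero where the numerator vanishes. By Fubini's theorem, every non-negative or integrable $g$ on $\C$ satisfies
\begin{equation}\label{eq:avg}
 \frac1n\int g\,dA=\int_\Gamma\int_\C\frac1{n^2}\,g\Big(p+\frac{\nu\zeta}n\Big)w_n(p,\zeta)\,dA(\zeta)\,dp .
\end{equation}
At a regular point, $w_n(p,\cdot)\to w$ almost everywhere on $\HH$, and locally uniformly in the cone $\{|\zeta|<A\re\zeta\}$. Note that $\int w(x+iy)\,dy=1$ for $x>0$. Set
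\[
 f_n(p,\zeta)=k_{n,p}(\zeta,\zeta)w_n(p,\zeta),\qquad f(p,\zeta)=k_p(\zeta,\zeta)w(\zeta).
\]

\begin{proposition}\label{prop:mass}
Let $\Gamma'\subset\Gamma$ be a compact set such that $\sigma|_{\Gamma'}$ is absolutely continuous. Then $f_n\to f$ in $L^1(\Gamma'\times B_R)$ for every $R$. Under \textup{(R)} one can take $\Gamma'=\Gamma$.
\end{proposition}

\begin{proof}
We have $\int f(p,\zeta)\,dA(\zeta)=(\lambda_+-\lambda_-)/4\pi=a(p)$, so the integral of $f$ over $\Gamma'\times\C$ is $\sigma(\Gamma')$. By~\eqref{eq:avg} and Lemma~\ref{lem:lln}, for every $R'$,
\[
 \limsup_{n\to\infty}\int_{\Gamma'\times B_{R'}}f_n\le\limsup_{n\to\infty}\rho_n\{\dist(\cdot,\Gamma')\le R'/n\}\le\sigma(\Gamma').
\]
On the other hand, $(f-f_n)_+\to0$ in $L^1(\Gamma\times\C)$ by Proposition~\ref{prop:lower} and dominated convergence. Since $|f_n-f|=2(f-f_n)_++f_n-f$, for $R'\ge R$ we get
\[
 \limsup_{n\to\infty}\int_{\Gamma'\times B_R}|f_n-f|\le\int_{\Gamma'\times(\C\setminus B_{R'})}f .
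\]
Let $R'\to\infty$. The last assertion is Lemma~\ref{lem:ac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
\textbf{a)} The set $\Gamma'$ can be chosen with $|\Gamma\setminus\Gamma'|$ arbitrarily small, and $A$ can be arbitrarily large. By Proposition~\ref{prop:mass} and a diagonal argument, every subsequence has a further subsequence along which $k_{n,p}(\zeta,\zeta)\to k_p(\zeta,\zeta)$ in $L^1_{\rm loc}(\HH)$ for almost every $p$.

On compact subsets of $\HH\times\HH$, the kernel $k_{n,p}(\zeta,\eta)/(\gamma_n(\zeta)\gamma_n(\eta))$ is positive semidefinite and holomorphic in $(\zeta,\bar\eta)$. It is locally bounded by the mean value and Cauchy--Schwarz inequalities. A holomorphic kernel is determined by its diagonal, so Montel's theorem gives $k_{n,p}\to k_p$ locally uniformly along the subsequence. This proves~(i).

\textbf{b)} Under the assumptions of~(ii), the functions $W$ in~\eqref{eq:VW} are Lipschitz near $\Gamma$, by boundary regularity for the Dirichlet problem~\cite[Theorem~8.34]{GT}. Together with~\eqref{eq:frost}, this gives $V(w)\le Q(z)+C/n$ for $z\in\supp\sigma$, $|w-z|\le1/n$, and $n$ large.

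Let $q$ be a polynomial of degree less than $n$ with $\int_\Sigma|q|^2e^{-nQ}dA=1$. Let $M$ be the maximum of $|q|^2e^{-nQ}$ on $\supp\sigma$, attained at $z$. The maximum principle gives $|q|^2\le Me^{nV}$ on $\C$, so $|q|\le C|q(z)|$ on $B(z,1/n)$. By Cauchy's estimate, $|q|\ge|q(z)|/2$ on a disk $B(z,\epsilon/n)$, with $\epsilon$ independent of $n$ and $q$. This disk meets $\Sigma$ in a set of area at least $\epsilon'/n^2$. Hence $M\le Cn^2$, and
\begin{equation}\label{eq:BW}
 |q|^2\le Cn^2e^{nV}\qquad\text{on }\C .
\end{equation}

Fix $\zeta\in\HH$ and write $k_{n,p}(\cdot,\zeta)/k_{n,p}(\zeta,\zeta)^{1/2}=E_n\gamma_n$, with $E_n$ entire. By~\eqref{eq:BW}, $|E_n|^2\le Ce^{v_n}$. So the $E_n$ form a normal family, and every limit $E$ satisfies $|E|^2\le Ce^v$ and $\|E\|_{L^2(\HH)}\le1$. As in~\cite{CW}, we now use the Paley--Wiener theorem. The function $E(\eta)e^{(\lambda_++\lambda_-)\eta/4}$ is of exponential type at most $(\lambda_+-\lambda_-)/4$ and is square integrable on some vertical line. Thus $E=\cL g$ with $g$ supported in $[\lambda_-,\lambda_+]$, and $\one_\HH E\in\cH_p$ by~\eqref{eq:planch}. It follows that $|E(\zeta)|^2\le k_p(\zeta,\zeta)$, that is, $\limsup k_{n,p}(\zeta,\zeta)\le k_p(\zeta,\zeta)$.

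With Proposition~\ref{prop:lower}, the diagonal converges pointwise. It is locally bounded by~\eqref{eq:BW}, and we conclude as in a).
\end{proof}

\subsection{Tightness and finite-dimensional convergence}\label{sec:fidi}

For bounded $F$, let $T_n(F)$ be the operator $P_nFP_n$ on $\cH_n$. The following determinantal identities are standard:
\begin{gather}
 \E\exp\sum_jF(z_j,n\delta(z_j))=\det T_n(e^F),\label{eq:det}\\
 \|F\|_n^2:=\E X_n(F)^2=\frac1n\tr\big(T_n(F^2)-T_n(F)^2\big)=\frac1{2n}\iint\big(F(z)-F(w)\big)^2|K_n(z,w)|^2dA\,dA .\label{eq:var}
\end{gather}
In particular, $\|F\|_n^2\le\rho_n(F^2)$ and $\|FF'\|_n\le\|F\|_\infty\|F'\|_n+\|F'\|_\infty\|F\|_n$.

We also need a geometric fact. By a theorem of M.~Kneser~\cite{Kn}, the function $r^{-2}\operatorname{area}\{d\le r\}$ is non-increasing. So the level sets of $d$ have zero area. Since $\Gamma$ has finite length, $\operatorname{area}\{d\le r\}\le Cr$ for $r\le1$, and these two properties make $\operatorname{area}\{d\le r\}$ Lipschitz on $[0,1]$. Hence, for Borel $g\ge0$ and $n$ large in terms of $T$,
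\begin{equation}\label{eq:kneser}
 n\int_{\{n\delta\le T\}}g(n\delta(z))\,dA(z)\le C\int_0^Tg(x)\,dx .
\end{equation}

\subsubsection{Tightness}

\begin{lemma}\label{lem:chain}
Let $|\phi|\le1$. For all $l$ and $n$ with $2^l\le n$, there is a deterministic partition of $[0,1]\times[0,\infty]$ into at most $(2^l+1)^2$ classes such that
\[
 \E\sup|X_n(\phi_{s,t})-X_n(\phi_{s',t'})|\le C\sqrt{l\,2^{-l}}+C\frac{\log^2n}{\sqrt n}.
\]
The supremum is over pairs of indices in the same class, and $C$ is an absolute constant.
\end{lemma}

\begin{proof}
A positive definite matrix satisfies $\det T\le\exp\tr(T-I)$. So~\eqref{eq:det} gives $\E e^{\theta\sqrt nX_n(F)}\le e^{n\theta^2\rho_n(F^2)}$ for real $\theta$ and $F$ with $|\theta|,|F|\le1$. By the usual exponential bound for a maximum, $N$ such functions with $\rho_n(F_i^2)\le y$ satisfy
\begin{equation}\label{eq:max}
 \E\max_i|X_n(F_i)|\le C\Big(\sqrt{y\log2N}+\frac{\log2N}{\sqrt n}\Big).
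\end{equation}

Under $\rho_n$, the variables $u$ and $x$ have no atoms. Composing them with their distribution functions, we obtain variables $Y_1,Y_2$ that are uniform on $[0,1]$. Outside a single $\rho_n$-null set, each $\phi_{s,t}$ equals $g_y=\phi\one[Y_1\le y_1,Y_2\le y_2]$ for a point $y=y(s,t)\in[0,1]^2$. Let $y^k$ be obtained by rounding the coordinates of $y$ down to multiples of $2^{-k}$. The classes are the level sets of $y^l$.

There are at most $(2^k+1)^2$ functions $g_{y^k}-g_{y^{k-1}}$, and their squares have $\rho_n$-integral at most $2^{1-k}$. Apply~\eqref{eq:max} to them and sum over $l<k\le K=\lceil\log_2n\rceil$. This gives the stated bound. The remainder satisfies $|g_y-g_{y^K}|\le\one[Y_1\in J_1]+\one[Y_2\in J_2]$ for dyadic intervals $J_1,J_2$ of length $2^{-K}$. Hence
\[
 |X_n(g_y-g_{y^K})|\le|X_n(\one[Y_1\in J_1])|+|X_n(\one[Y_2\in J_2])|+4n^{-1/2},
\]
and~\eqref{eq:max} bounds the expected supremum of this by $Cn^{-1/2}\log n$.
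\end{proof}

\subsubsection{Particles near the wall}

Call $F$ \emph{admissible} if it is a finite sum of functions $\phi_{s,t}$ with $t<\infty$, where the functions $\phi$ are as in Theorem~\ref{thm:main} and may differ from term to term. Admissible functions form an algebra.

\begin{proposition}\label{prop:trace}
Assume \textup{(R)}. For all $T,\epsilon>0$ there is a constant $C_\epsilon$ such that every bounded Borel function $g\ge0$ of the depth, vanishing outside $[0,T]$, satisfies
\begin{equation}\label{eq:ui}
 \limsup_{n\to\infty}\rho_n(g)\le\epsilon\|g\|_\infty+C_\epsilon\int_0^Tg(x)\,dx .
\end{equation}
Moreover, for admissible $F_1,\dots,F_j$,
\begin{equation}\label{eq:trace}
 \frac1n\tr\big(T_n(F_1)\cdots T_n(F_j)\big)\longrightarrow\int\av{F_1}\cdots\av{F_j}\,d\mm .
\end{equation}
\end{proposition}

\begin{proof}
Take $A=2$. For large $n$, the conditions $n\delta(z)\le T$ and $w_n>0$ force $|\zeta|\le3T$, so Proposition~\ref{prop:mass} applies.

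\textbf{a)} By~\eqref{eq:avg}, Proposition~\ref{prop:mass}, and Theorem~\ref{thm:kernel}(i),
\[
 \limsup_{n\to\infty}\rho_n\{n\delta\le T,\ K_n(z,z)>Mn^2\}\le\int_{\Gamma\times\HH}\one[k_p(\zeta,\zeta)\ge M]\,f .
\]
This is at most $\epsilon$ for large $M$. Where $K_n(z,z)\le Mn^2$, use~\eqref{eq:kneser}. This proves~\eqref{eq:ui}.

\textbf{b)} We reduce~\eqref{eq:trace} to continuous, compactly supported $F_i$. The trace norm of $T_n(F)$ is at most $n\rho_n(|F|)$, and its operator norm is at most $\|F\|_\infty$. So it suffices to approximate $F=\phi_{s,t}$ by such functions $F'$, with $\|F'\|_\infty\le\|\phi\|_\infty$, making $\limsup\rho_n(|F-F'|)+\mathcal M(|F-F'|)$ arbitrarily small.

The factor $\one[u\le s]$ is continuous $\sigma$-almost everywhere. By Lemma~\ref{lem:lln}, any continuous approximation of it in $L^1(\sigma)$ will do. For the other factor, let $D$ be a compact neighborhood of $\Gamma$ in $\Sigma$. The map $x\mapsto\phi(\cdot,x)\one[x\le t]$ is bounded and measurable with values in the separable space $C(D)$. It can therefore be approximated in $L^1([0,t+1];C(D))$ by continuous maps that obey the same bound and vanish at $t+1$. The resulting error is controlled by~\eqref{eq:ui}, and in the limit by the absolute continuity of the exponential laws.

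\textbf{c)} Let the $F_i$ be continuous and compactly supported. By Theorem~\ref{thm:kernel}(i), we may pass to a subsequence along which $k_{n,p}\to k_p$ locally uniformly for almost every $p$. Fix such a $p$. By~\eqref{eq:key}, $k_{n,p}(\cdot,\zeta)\to k_p(\cdot,\zeta)$ in $L^2$ for all $\zeta\in\HH$. Thus $P_{n,p}g\to P_pg$ almost everywhere, and hence weakly, for every $g\in L^2(\C)$. Weak convergence of orthogonal projections to an orthogonal projection is strong. The operators $F_{i,n}$ of multiplication by $F_i(z,n\delta(z))\one_\Sigma(z)$ also converge strongly, to multiplication by $F_i(p,\re\zeta)\one_\HH$.

Let $\mathcal B_n$ be the product of the operators $P_{n,p}F_{i,n}P_{n,p}$ for $i=2,\dots,j$. By~\eqref{eq:avg}, the left-hand side of~\eqref{eq:trace} equals
\[
 \int_\Gamma\int_\C F_{1,n}(\zeta)\,\big\langle\mathcal B_nk_{n,p}(\cdot,\zeta),k_{n,p}(\cdot,\zeta)\big\rangle\,w_n(p,\zeta)\,dA(\zeta)\,dp .
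\]
The integrand is supported in a bounded set and is dominated by $Cf_n$, which converges in $L^1$ there. By~\eqref{eq:planch}, compressing $F_i(p,\re\zeta)$ to $\cH_p$ amounts to multiplying $g(\lambda)$ by $\av{F_i}$. So the integrand converges almost everywhere to
\[
 F_1(p,\re\zeta)\,w(\zeta)\,\frac1{4\pi}\int_{\lambda_-}^{\lambda_+}\av{F_2}\cdots\av{F_j}\,\lambda e^{-\lambda\re\zeta}\,d\lambda .
\]
The generalized dominated convergence theorem applies. Integrating over $\im\zeta$ and then over $\re\zeta$ gives~\eqref{eq:trace}.
\end{proof}

\subsubsection{Particles far from the wall}

The next lemma uses a finite-rank argument familiar from orthogonal polynomial ensembles on the line, see~\cite{BD}.

\begin{lemma}\label{lem:far}
If $g$ is a bounded Borel function of $z$ alone, continuous at $\sigma$-almost every point, then $\|g\|_n\to0$. If $Q$ is as in Theorem~\textup{\ref{thm:main}(ii)}, then $\sigma\{d=r\}=0$ for all $r>0$.
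\end{lemma}

\begin{proof}
\textbf{a)} Choose $z_0\notin\Sigma$ and put $e(z)=1/(z-z_0)$ on $\Sigma$. Multiplication by $e$ maps the weighted polynomials that vanish at $z_0$ into $\cH_n$. So $(I-P_n)eP_n$ has rank at most one, and
\[
 \iint|e(z)-e(w)|^2|K_n(z,w)|^2dA\,dA=2\|(I-P_n)eP_n\|_{\rm HS}^2\le2\dist(z_0,\Sigma)^{-2}.
\]
The probability measures $n^{-1}|K_n|^2dA\,dA$ have both marginals equal to $\rho_n$. Since $e$ is injective, they converge weakly to $\sigma$ placed on the diagonal. Now use~\eqref{eq:var}.

\textbf{b)} Let $z\in\supp\sigma$ be an interior point of $\Sigma$ at which $Q$ is differentiable. By~\eqref{eq:frost}, the mean of $V-V(z)$ over the circle of radius $\epsilon$ around $z$ is $o(\epsilon)$. Jensen's formula gives $\sigma(B(z,\epsilon))=o(\epsilon)$. As $\sigma$ has no atoms, it vanishes on every subset of $\operatorname{int}\Sigma$ of finite length. Each point of the compact set $\{d=r\}$ lies on the boundary of an open disk of radius $r$ that misses this set. Hence the set is covered by finitely many Lipschitz graphs and has finite length.
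\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
\textbf{a)} Let $F$ be admissible. By~\eqref{eq:var} and~\eqref{eq:trace},
\begin{equation}\label{eq:mv}
 \rho_n(F)\to\mathcal M(F),\qquad\|F\|_n^2\to\mathcal C(F,F).
\end{equation}
We prove asymptotic normality through cumulants, as in A.~Soshnikov~\cite{So}. Suppose $|F|\le1$. For complex $|\theta|\le1/3$ we have $\|T_n(e^{\theta F})-I\|\le1/2$, so $\log\det T_n(e^{\theta F})$ is holomorphic in $\theta$ and bounded by $n$. By~\eqref{eq:det} and Cauchy's estimate, the cumulant of $X_n(F)$ of order $j\ge3$ is at most $j!\,3^jn^{1-j/2}$ in absolute value. Hence $X_n(F)$ converges to the centered Gaussian law of variance $\mathcal C(F,F)$. Since admissible functions form a vector space, we obtain finite-dimensional convergence in~\eqref{eq:fclt} for $t<\infty$.

For~(iii), note that $F=e^{\phi_{s,t}}-1$ is admissible. The spectra of $T_n(F)$ and the values $\av F$ lie in a fixed compact interval $J\subset(-1,\infty)$ containing zero. Approximate $\log(1+y)$ uniformly on $J$ by polynomials that vanish at zero, and apply~\eqref{eq:det} and~\eqref{eq:trace}.

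\textbf{b)} We claim that
\begin{equation}\label{eq:V}
 (s_n,t_n)\to(s,t)\quad\text{implies}\quad\|\phi_{s_n,t_n}-\phi_{s,t}\|_n\to0,
\end{equation}
if $t<\infty$, and also if $t=\infty$ under the assumptions of~(ii). By Lemma~\ref{lem:lln} and the assumptions on $u$, we have $\rho_n\{|u-s|\le|s_n-s|\}\to0$. So we may take $s_n=s$. If $t<\infty$, then~\eqref{eq:ui} gives $\rho_n(|\phi_{s,t_n}-\phi_{s,t}|)\to0$, which proves~\eqref{eq:V}. Together with~\eqref{eq:mv}, these two estimates also give the uniform convergence of the means in~(i).

Let $t=\infty$, and let $\phi_\infty(z)=\lim_{x\to\infty}\phi(z,x)$, a continuous function. Up to an error that tends to zero uniformly, $\phi_{s,\infty}-\phi_{s,t_n}$ equals $g\,\one[x>t_n]$ with $g=\phi_\infty\one[u\le s]$. By Lemma~\ref{lem:far}, $\|g\|_n\to0$. By the product inequality after~\eqref{eq:var}, it remains to show that $\|\one[x>t_n]\|_n=\|\one[x\le t_n]\|_n\to0$. Write $\{x\le t_n\}=\{d\le r_n\}$, and pass to a subsequence along which $r_n\to r\in[0,\infty]$.

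If $r>0$, Lemmas~\ref{lem:lln} and~\ref{lem:far} show that the symmetric difference of $\{d\le r_n\}$ and $\{d\le r\}$ has $\rho_n$-measure tending to zero, and that $\|\one[d\le r]\|_n\to0$. If $r=0$, put $F_T=\one[x\le T]$. By Lemma~\ref{lem:lln} and~\eqref{eq:mv},
\[
 \limsup_{n\to\infty}\|\one[x\le t_n]\|_n\le\mathcal C(F_T,F_T)^{1/2}+\big(\sigma(\Gamma)-\mathcal M(F_T)\big)^{1/2}.
\]
The right-hand side tends to zero as $T\to\infty$, because the total mass of $\mm$ is $\sigma(\Gamma)$ by Lemma~\ref{lem:ac}. This proves~\eqref{eq:V}.

\textbf{c)} Let $\mathbb I$ be the compact index set in~(i) or~(ii), with a metric inducing its topology. Let $\beta_n(\eta)$ be the supremum of $\|\phi_\iota-\phi_{\iota'}\|_n$ over $\iota,\iota'\in\mathbb I$ at distance less than $\eta$. By~\eqref{eq:V} and compactness, $\lim_{\eta\to0}\limsup_n\beta_n(\eta)=0$. In case~(ii), this extends the finite-dimensional convergence in a) to $t=\infty$, since the covariances converge as $t\to\infty$ by dominated convergence.

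We may assume $|\phi|\le1$. Take the partition of Lemma~\ref{lem:chain}. For each pair of classes that contain two points of $\mathbb I$ at distance less than $\eta$, select one such pair of points. The triangle inequality gives
\[
 \E\sup_{\dist(\iota,\iota')<\eta}|X_n(\phi_\iota)-X_n(\phi_{\iota'})|\le C\sqrt{l\,2^{-l}}+C\frac{\log^2n}{\sqrt n}+(2^l+1)^4\beta_n(\eta).
\]
Let $n\to\infty$, then $\eta\to0$, and then $l\to\infty$. This shows that the processes are asymptotically equicontinuous in probability. Together with finite-dimensional convergence, this implies convergence in $\ell^\infty(\mathbb I)$ to a process with continuous paths, see~\cite[Theorems~1.5.4 and~1.5.7]{VW}.
\end{proof}

\begin{remark}\label{rem:noR}
Parts~(i) and~(iii) hold without (R) if $\phi(z,x)=0$ for $x<\epsilon$, for some $\epsilon>0$. Indeed, on $\{n\delta(z)\ge\epsilon,\ |\zeta|\le R\}$ the kernel $k_{n,p}(\zeta,\zeta)$ is uniformly bounded by the mean value inequality, and $w_n\le1/(nd(z))$. So the contribution of $\Gamma\setminus\Gamma'$ in Proposition~\ref{prop:mass} is $O(|\Gamma\setminus\Gamma'|)$, and the proof goes through for functions supported at depths in $[\epsilon,T]$. We do not know whether Lemma~\ref{lem:ac} is true without (R).
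\end{remark}

\section{Functional central limit theorem for the first hitting time}\label{sec:hit}

Let $\phi>0$, and drop the argument $s=1$ from the notation. Assume that $\sigma(\Gamma)>0$. The function $m(t)=\mathcal M(\phi_{1,t})$ is then continuous and strictly increasing. Put $L=m(\infty)$, $\tau=m^{-1}$, and $m_n=\E S_n$, and define the first hitting time
\[
 H_n(y)=\inf\{t\ge0:S_n(t)>y\}.
\]
The following theorem is an analog of the second theorem of~\cite{B}, with centering at finite $n$. Its proof is the classical inversion argument of W.~Vervaat~\cite{Ve} and G.~Shorack~\cite{Sh}.

\begin{theorem}[Functional CLT for the first hitting time]
Under the assumptions of Theorem~\textup{\ref{thm:main}(i)}, and jointly with~\eqref{eq:fclt},
\begin{equation}\label{eq:hit}
 \sqrt n\,(m_n\circ H_n-\mathrm{id})\xrightarrow{\ d\ }-G\circ\tau
\end{equation}
in the locally uniform topology on $[0,L)$. If, in addition, $\Gamma$ is $C^2$ and $\phi$ is continuous, then, again jointly with~\eqref{eq:fclt},
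\[
 \sqrt n\,(H_n-m_n^{-1})\xrightarrow{\ d\ }-\tau'\cdot G\circ\tau
\]
in the locally uniform topology on $(0,L)$.
\end{theorem}

\begin{proof}
\textbf{a)} By Theorem~\ref{thm:main}, $S_n\to m$ locally uniformly in probability. Hence $H_n\to\tau$ locally uniformly on $[0,L)$ in probability. The depths are almost surely distinct, so $0\le S_n(H_n(y))-y\le\|\phi\|_\infty/n$ whenever $H_n(y)<\infty$. With $X_n=\sqrt n(S_n-m_n)$, this gives
\[
 \sqrt n\,\big(m_n(H_n(y))-y\big)=-X_n(H_n(y))+O(n^{-1/2}).
\]
By asymptotic equicontinuity, $X_n\circ H_n-X_n\circ\tau\to0$ locally uniformly in probability. This proves~\eqref{eq:hit}.

\textbf{b)} If $\Gamma$ is $C^2$, tubular coordinates give
\[
 m_n'(t)=(1+o(1))\int_\Gamma\phi(p+\nu x_n/n,\,t)\,k_{n,p}(x_n,x_n)\,dp,\qquad x_n=n\psi^{-1}(t/n),
\]
locally uniformly for $t>0$. On compact subsets of $(0,\infty)$, the integrand is uniformly bounded by the mean value inequality. Theorem~\ref{thm:kernel}(i) therefore shows that $m_n'\to m'$ locally uniformly on $(0,\infty)$, and $m'$ is continuous and positive there. Both $H_n$ and $m_n^{-1}$ converge to $\tau$. Applying the mean value theorem to $m_n(H_n)-m_n(m_n^{-1})$ and using~\eqref{eq:hit} completes the proof.
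\end{proof}

\end{document}
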